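\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Brownian motion with drift in a Poissonian potential]
{Subcritical and critical drifts for Brownian motion in a long range Poissonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion; Poissonian potential; drift; Lyapunov exponent; stretched polymer}
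\subjclass[2020]{Primary 60K37; Secondary 60F10, 82B44}

\begin{abstract}
We study annealed Brownian motion with a constant drift in a soft Poissonian potential in dimension $d\ge2$. The shape function need not have compact support. For every nonzero subcritical drift we find the limiting position of the rescaled endpoint. For light tails it lies one diameter of the Donsker--Varadhan ball away from the origin. For a heavy tail $|x|^{-\alpha}$, $d<\alpha<d+2$, it lies at a distance of order $t^{1/\alpha}$, with a coefficient which is determined by the Lyapunov exponent at a lower intensity and diverges at the critical drift. We also prove that the motion is ballistic at the critical drift, and that above it the velocity exists and stays away from zero. The transition is therefore of first order.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns a Brownian particle which is pulled by a constant force through a Poisson cloud of soft traps and is conditioned to survive. After averaging over the traps, it is also a model of a self-attracting polymer under tension. Background can be found in Chapter~5 of~\cite{Szn98}.

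Let $d\ge2$, let $(\{X_s\}_{s\ge0},P_x)$ be a standard Brownian motion on $\R^d$, and let $(\omega=\sum_i\delta_{\omega_i},\P_\nu)$ be a Poisson point process of intensity $\nu>0$. The potential is
\[
V_\omega(x)=\sum_i v(x-\omega_i).
\]
The shape function $v$ is Borel, nonnegative, bounded, and bounded away from zero near the origin. It is either heavy or light tailed:
\begin{itemize}
\item[(H)] $v$ is radial and $|x|^\alpha v(x)\to1$ as $|x|\to\infty$, where $d<\alpha<d+2$;
\item[(L)] $v(x)=O(|x|^{-\alpha})$ for some $\alpha>d+2$.
\end{itemize}
Case (L) includes compactly supported $v$. For $h\in\R^d$ put
\[
Z_t^h=\E_\nu\otimes E_0\Bigl[\exp\Bigl\{h\cdot X_t-\int_0^tV_\omega(X_s)\dd s\Bigr\}\Bigr],
\]
and let $Q_t^h$ be the probability measure obtained by normalizing this weight. For a unit vector $e$, let $T_L$ be the hitting time of $\{x\cdot e=L\}$. The annealed Lyapunov exponent is
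\[
\beta_e(\nu)=-\lim_{L\to\infty}\frac1L\log\E_\nu\otimes E_0\Bigl[\exp\Bigl\{-\int_0^{T_L}V_\omega(X_s)\dd s\Bigr\}\Bigr].
\]
It is continuous and strictly increasing in $\nu$, with $\beta_e(0)=0$ (Lemma~\ref{lyap}). A drift $h=\theta e$, $\theta\ge0$, is called subcritical, critical or supercritical according as $\theta$ is smaller than, equal to or larger than $\beta_e(\nu)$.

\subsection{Early studies}
For $h=0$, Donsker and Varadhan~\cite{DV75} treated light tails and Pastur~\cite{Pas77} heavy tails. Both results read $\log Z_t^0\sim-\chi R^d$, where
\[
R=R(t)=t^{1/(d+\kappa)}
\]
and
\begin{align*}
\text{(H)}\quad&\kappa=\alpha-d,&&\chi=\nu\int(1-e^{-|y|^{-\alpha}})\dd y,\\
\text{(L)}\quad&\kappa=2,&&\chi=\min_{\rho>0}\{\lambda_d\rho^{-2}+\nu\omega_d\rho^d\}.
\end{align*}
Here $\omega_d$ is the volume of the unit ball and $\lambda_d$ is its principal Dirichlet eigenvalue for $-\frac12\Delta$. We write $r_0$ for the minimizing radius in case (L), and put $r_0=0$ in case (H). For $v=|x|^{-\alpha}\wedge1$ with a heavy tail, Fukushima found the second term of the asymptotics~\cite{Fuk11} and proved that the path localizes on the scale $t^{(\alpha-d+2)/4\alpha}$~\cite{Fuk13}. This scale is much smaller than $R$.

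A transition caused by the drift was predicted by Grassberger and Procaccia~\cite{GP82}. Eisele and Lang~\cite{EL87} established it for the free energy of the Wiener sausage. For traps of finite range, Sznitman~\cite{Szn95} characterized the critical drift by the Lyapunov exponent and showed that $|X_t|=o(R^d)$ throughout the subcritical phase. For $d=1$ see Povel~\cite{Pov97}.

These works leave two questions. Where is the particle when the drift is subcritical, and is it ballistic when the drift is critical? Both have been answered on $\Z^d$ for independent traps. Ding, Fukushima, Sun and Xu~\cite{DFSX} proved that, among hard Bernoulli obstacles, the subcritical displacement is one diameter of the optimal ball. Ioffe and Velenik~\cite{IV12} proved a law of large numbers with nonzero velocity and a central limit theorem at the critical drift. This confirmed the first order transition predicted in~\cite{MG02}; see also Kosygina and Mountford~\cite{KM12}. The arguments of~\cite{DFSX} use a ball entirely free of obstacles. Those of~\cite{IV12} use a renewal structure, which comes from the fact that disjoint pieces of the path do not interact.

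For Poissonian potentials with polynomial tails, quenched large deviations were obtained by Boivin and L\^e~\cite{BL19}. We know of no earlier answer to either question for such potentials.

\subsection{Motivation and results}
We answer both questions in the continuum, for soft traps of finite or infinite range. When the range is infinite, all pieces of the path interact. When the tail is heavy, the region cleared of traps also has no sharp boundary, and the subcritical behavior differs from the lattice one. Define
\[
\varrho(u)=\exp\{-u^{-\alpha}\}\ \text{ in case (H)},\qquad \varrho(u)=1_{\{u>r_0\}}\ \text{ in case (L)}.
\]
The first result identifies the contribution of a subcritical drift to the partition function.

\begin{theorem}\label{free}
Suppose {\upshape(H)} or {\upshape(L)}, and let $h=\theta e$ be subcritical. Then
\[
\lim_{t\to\infty}\frac1R\log\frac{Z_t^h}{Z_t^0}=\Gamma(h):=2\int_0^\infty\bigl(\theta-\beta_e(\nu\varrho(u))\bigr)_+\dd u.
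\]
In particular, $\Gamma(h)=2r_0|h|$ in case {\upshape(L)}.
\end{theorem}

The second result locates the endpoint. In case (H) the exponent $\beta=\beta_e$ does not depend on $e$. For subcritical $h\ne0$ we then define $\nu_h\in(0,\nu)$ by $\beta(\nu_h)=|h|$. It is the intensity at which $h$ would be critical.

\begin{theorem}\label{endpoint}
Let $h\neq0$ be subcritical. Then
\[
\frac{X_t}{R}\longrightarrow 2r_h\frac h{|h|}\quad\text{in $Q_t^h$-probability},\qquad
r_h=\begin{cases}\bigl(\log(\nu/\nu_h)\bigr)^{-1/\alpha}&\text{in case {\upshape(H)}},\\ r_0&\text{in case {\upshape(L)}}.\end{cases}
\]
In case {\upshape(H)}, the law of $X_t/R$ under $Q_t^0$ also satisfies a large deviation principle with speed $R$ and rate function
\[
I(x)=2\int_0^{|x|/2}\beta\bigl(\nu e^{-u^{-\alpha}}\bigr)\dd u.
\]
\end{theorem}

Thus for heavy tails any fixed drift changes the scale of the displacement. The coefficient $r_h$ increases from $0$ to $\infty$ across the subcritical phase. The last result covers the remaining drifts.

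\begin{theorem}\label{ballistic}
Suppose {\upshape(H)} or {\upshape(L)}, and let $e$ be a unit vector.
\begin{enumerate}
\item[(i)] For every $\gamma\in(0,\frac d{d+\kappa})$ there is $u_*>0$ such that, for all large $t$,
\[
\sup_{\theta\ge\beta_e(\nu)}Q_t^{\theta e}(X_t\cdot e\le u_*t)\le\exp\{-t^\gamma\}.
\]
\item[(ii)] If $\theta>\beta_e(\nu)$, then $X_t/t$ converges in $Q_t^{\theta e}$-probability to a deterministic vector $u(\theta e)$, and $u(\theta e)\cdot e\ge u_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Exactly at the critical drift we prove that the speed is positive, but not that $X_t/t$ converges. Theorems~\ref{free} and~\ref{endpoint} do not cover the borderline tail $\alpha=d+2$. Theorem~\ref{ballistic} does extend to it, since in case (L) its proof uses only $v(x)=O(|x|^{-d-2})$.
\end{remark}

\subsection{Ideas and heuristics}
Given the path, the traps form a Poisson process of intensity $\nu\exp\{-\int_0^tv(X_s-y)\dd s\}$. In case (H) the path spends almost all of its time within $o(R)$ of one point. The intensity at distance $uR$ from that point is then close to $\nu\varrho(u)$. Pulling an end of the path outwards at this distance gains $|h|$ and costs $\beta(\nu\varrho(u))$ per unit length. So the two ends move in opposite directions until the drift is critical for the local intensity. This gives Theorems~\ref{free} and~\ref{endpoint}.

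The effect has order $R$, whereas $\log Z_t^0$ has order $R^d$. As in~\cite{DFSX}, we therefore compare partition functions and do not expand them. We bound the cost of survival by the principal eigenvalue of one ball, and that eigenvalue by an integral over loops in the ball. Each loop thins the Poisson process by an explicit amount. The resulting change of measure is that of~\cite[Lemma~7]{Fuk11}, with a loop in place of a point. To find the ball in case (L) we use sparse cubes and a level set of the eigenfunction, following Ding and Xu~\cite{DX20} and ultimately the coarse graining of~\cite{Szn98}.

At the critical drift we replace renewal theory by an induction on the distance. Cutting the medium into two independent parts costs $t^{1/(1+\kappa)}$ in the exponent. Wasting a time of order $t$ costs $t^{d/(d+\kappa)}$. The second cost is the larger one exactly when $d>1$.

\subsection{Outline}
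Section~\ref{crossing} contains the crossing estimates used throughout. Theorem~\ref{ballistic} is proved in Section~\ref{critical}. Section~\ref{upper} gives the upper bound in Theorem~\ref{free}, and its two subsections locate the clearing for heavy and light tails. Section~\ref{lower} gives the lower bound and deduces Theorem~\ref{endpoint}. Standard facts are stated in Section~\ref{appendix}.

\section{Crossing estimates}\label{crossing}
We rotate the coordinates so that $e$ is the first basis vector. We write $X^1=X\cdot e$, $\beta(\cdot)=\beta_e(\cdot)$, $\beta=\beta(\nu)$ and $\E=\E_\nu$. Positive constants $c,C$ may change from line to line. They do not depend on $t$ or $L$, and a dependence on the small parameters $\delta,\e$ is shown by a subscript. The time $t$ is large unless stated otherwise. Fix $a,c_0>0$ such that $v\ge c_0$ on $B(0,2da)$.

For a path $w$ of finite duration, or a finite family of such paths, let
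\[
U_w(y)=\int v(w_s-y)\dd s,\qquad\Psi(w)=\int(1-e^{-U_w(y)})\dd y.
\]
We write $U_s$ and $\Psi_s$ when $w=X|_{[0,s]}$. By~\eqref{tilt}, the annealed weight of $w$ is $e^{-\nu\Psi(w)}$. The functional $\Psi$ is translation invariant, and
\begin{equation}\label{sub}
\Psi(w)\le\Psi(w\cup w')\le\Psi(w)+\Psi(w'),\qquad\Psi_s\le\|v\|_1s.
\end{equation}
So erasing a piece of a path increases its weight, and inserting a piece of bounded duration costs at most a constant factor. A superscript $(\ell)$ means that $v$ is replaced by $v1_{\{|x|\le\ell\}}$, where $\ell\ge2da$. Put
\[
b(L,\lambda)=E_0[e^{-\nu\Psi_{T_L}-\lambda T_L}],\quad b(L)=b(L,0),\quad A(L,s)=E_0[e^{-\nu\Psi_s}:T_L\le s].
\]

\begin{lemma}\label{lyap}
\begin{enumerate}
\item[(i)] The limit defining $\beta$ exists, and $A(L,s)\le b(L)\le e^{-\beta L}$. The function $\beta(\cdot)$ is continuous and strictly increasing on $[0,\infty)$, and $\beta(0)=0$.
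\item[(ii)] For $L\ge1$ and $0<\lambda\le1$ we have $b(L,\lambda)\ge b(L)\exp\{-CL\lambda\log(2/\lambda)\}$. The same holds for $b^{(\ell)}$, with $C$ independent of $\ell$.
\item[(iii)] $\beta^{(\ell)}(\nu)\to\beta(\nu)$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The strong Markov property and~\eqref{sub} give
\begin{equation}\label{super}
b(L+L')\ge b(L)b(L'),\qquad b(L,\lambda)\ge\exp\bigl\{-L\sqrt{2(\lambda+\nu\|v\|_1)}\bigr\}.
\end{equation}
Hence the limit exists, $b(L)\le e^{-\beta L}$ and $\beta(\nu)\le\sqrt{2\nu\|v\|_1}$. The function $\beta(\cdot)$ is nondecreasing, and concave by H\"older's inequality. It remains to show that it is unbounded.

Let $S_0=0$, and let $S_{k+1}$ be the first time after $S_k$ at which $X$ is at distance at least $3a$ from each of $X_{S_0},\dots,X_{S_k}$. Let $\tau_k$ be the time needed after $S_k$ to leave $B(X_{S_k},a)$. These balls are disjoint, the $\tau_k$ are i.i.d., and $U_{S_n}\ge c_0\tau_k$ on the $k$-th ball for $k<n$. Therefore
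\begin{equation}\label{animal}
E_0[e^{-\nu\Psi_{S_n}}]\le q^n,\qquad q=E_0\bigl[\exp\{-\nu\omega_da^d(1-e^{-c_0\tau_0})\}\bigr]<1.
\end{equation}
Since $S_n\le T_{3an}$, we get $\beta\ge(3a)^{-1}\log(1/q)$. This tends to infinity with $\nu$.

(ii) Write $T=T_L$, and let $\hat P$ be the probability measure with density proportional to $e^{-\nu\Psi_T-\lambda T}$. At each time $u<T$ the path is within $3a$ of some $X_{S_k}$ with $S_k\le u$. Thus
\[
T\le\sum_k1_{\{S_k<T\}}\Bigl(1+\int_1^\infty1_{F_{k,s}}\dd s\Bigr),
\]
where $F_{k,s}=\{S_k+s<T,\ |X_{S_k+s}-X_{S_k}|\le3a\}$.

Condition on the path up to $S_k<T$ and put $x=X_{S_k}$. Let $H(y)$ be the mean of $\exp\{-\nu\Psi(X|_{[0,S_k]}\cup X')-\lambda(S_k+T')\}$, where $X'$ is a Brownian motion from $y$ stopped at its entrance time $T'$ into $\{x_1\ge L\}$. Let $p_s$ be the Gaussian kernel. Erasing the interval $[S_k,S_k+s]$ bounds the weight of $F_{k,s}$ by
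\[
e^{-\lambda s}\int_{B(x,3a)}p_s(y-x)H(y)\dd y\le Ce^{-\lambda s}s^{-d/2}\int p_1(y-x)H(y)\dd y.
\]
Inserting a bridge of duration one from $x$ to $y$ shows that the total weight is at least $c$ times the last integral. (If the bridge reaches the hyperplane, the path stops earlier and its weight only increases.) Hence $\hat P(F_{k,s})\le Ce^{-\lambda s}s^{-1}\hat P(S_k<T)$.

By~\eqref{super} and~\eqref{animal}, $\hat P(S_k<T)\le1\wedge q^ke^{CL}$. Summing over $k$ gives
\[
-\partial_\lambda\log b(L,\lambda)=\hat E[T]\le CL\log(2/\lambda).
\]
Now integrate in $\lambda$. All these bounds hold with the same constants for the truncated shape functions.

(iii) We have $b^{(\ell)}(L)\ge b(L)\ge b^{(\ell)}(L,\lambda_\ell)$ with $\lambda_\ell=\nu\int_{|x|>\ell}v\to0$. So (iii) follows from (ii).
\end{proof}

Let $\Lambda=(-t^2,t^2)^d$. For an open set $O$, let $\tau_O$ be the exit time. Let $\lambda(O)$ be the principal Dirichlet eigenvalue in $O$ of the form $\cE(f)=\int\frac12|\nabla f|^2+V_\omega f^2$. Note that $P_0(\tau_\Lambda\le t)\le e^{-ct^3}$.

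The half-open cubes of the grid $a\Z^d$ are called \emph{cells}. A cell is \emph{occupied} if it contains a point of $\omega$. For $r\in a\N$ and $\sigma\in(0,1/2)$, a cube of the grid $r\Z^d$ is \emph{sparse} if the proportion of its cells which are occupied is less than $\sigma$. When we specify $r$, it is understood to be rounded to $a\N$.

\begin{lemma}\label{sparse}
A cube $Q$ is sparse with probability at most $\exp\{-(\nu-C\sqrt\sigma)r^d\}$. If $\sigma r^d$ is large enough and $Q$ is not sparse, then for $f\in H^1(Q)$,
\[
\int_Qf^2\le C\sigma^{-1}r^\kappa\int_Q\tfrac12|\nabla f|^2+V_{\omega|_Q}f^2.
\]
\end{lemma}
\begin{proof}
The set of occupied cells of a sparse cube can be chosen in at most $\exp\{2\sqrt\sigma(r/a)^d\}$ ways. The other cells are empty with probability at most $e^{-\nu(1-\sigma)r^d}$. This gives the first claim.

Suppose that $Q$ is not sparse. In case (H) we have $V_{\omega|_Q}\ge c\sigma r^{d-\alpha}$ on $Q$, which suffices. In case (L), let $M$ be the union of the occupied cells and let $\bar f$ be the mean of $f$ on $Q$. Then $\sigma r^d\bar f^2\le2\int_Mf^2+2\int_Q(f-\bar f)^2$. Since $V_{\omega|_Q}\ge c_0$ on $M$, Poincar\'e's inequality completes the proof.
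\end{proof}

Take $r=R$ and let $\sigma$ be a small constant. A given cube is then sparse with probability at most $e^{-cR^d}$, and
\begin{equation}\label{nosparse}
\lambda(\Lambda)\ge cR^{-\kappa}\quad\text{if no sparse cube meets }\Lambda.
\end{equation}
Since $tR^{-\kappa}=R^d$, it follows from~\eqref{semigroup} that
\begin{equation}\label{crude}
Z_t^0\le e^{-cR^d}.
\end{equation}

We next separate the cost of crossing slabs from the cost of survival. Let $\Sigma=\{\xi<x_1<\xi+D\}$ be a slab, let $0\le W\le V_\omega$, and put $\tau=\tau_{\Lambda\cap\Sigma}$. For integers $k\ge0$ define
\begin{align*}
J(k)={}&\int_{\Lambda\cap\Sigma}e^{-(y_1-\xi)^2/2}E_y\bigl[e^{-\int_0^\tau W(X_u)\dd u}:k\le\tau<k+1,\ X^1_\tau=\xi+D\bigr]\dd y\\
&+1_{\{k=0\}}P_0(T_D\le1).
\end{align*}

\begin{lemma}\label{slab}
\begin{enumerate}
\item[(i)] Let $J_1,\dots,J_n$ $(n\ge0)$ be associated with disjoint slabs in $\{0<x_1<L\}$. If $s\le t$ and $0\le\mu\le\lambda(\Lambda)\wedge1$, then
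\[
E_0\bigl[e^{-\int_0^sV_\omega(X_u)\dd u}:T_L\le s<\tau_\Lambda\bigr]\le t^{C(n+1)}\sum_{k_1+\dots+k_n\le s}e^{-\mu(s-\sum k_j)}\prod_jJ_j(k_j).
\]
\item[(ii)] If $W\ge V_\omega^{(\ell)}$ on $\Sigma$, then
\[
\E[J(k)]\le t^CA^{(\ell)}(D,k+2),\qquad\sum_k\E[J(k)]\le t^Cb^{(\ell)}(D).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Order the slabs from left to right. Let $H_j$ be the hitting time of the right face of the $j$-th slab, and $H_0=0$. The last visit to its left face before $H_j$ takes place in $H_{j-1}+[m_j,m_j+1)$ for some integer $m_j\in[0,t]$. Put $k_j=\lfloor(H_j-H_{j-1}-m_j-1)_+\rfloor$. Then $\sum k_j\le s$.

Fix the values of all $m_j$ and $k_j$, and restart the motion at $H_{j-1}$. By~\eqref{semigroup}, the first $m_j$ units of time contribute at most $t^Ce^{-\mu m_j}$. In the next unit the path touches the left face $\{x_1=\xi\}$. It may go on to the right face within this unit, which has probability at most $P_0(T_D\le1)$. Otherwise it ends the unit at some $y\in\Lambda\cap\Sigma$. By the reflection principle, the density of $y$ on this event is at most $e^{-(y_1-\xi)^2/2}$, whatever the starting point. The path then leaves $\Lambda\cap\Sigma$ through the right face after a time in $[k_j,k_j+1)$.

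So the interval $[H_{j-1},H_j]$ contributes at most $t^Ce^{-\mu m_j}J_j(k_j)$, uniformly in $X_{H_{j-1}}$. After $H_n$ a time at least $s-\sum(m_j+k_j+2)$ remains, and we apply~\eqref{semigroup} once more. Summing over the $m_j$ and $k_j$ proves (i).

(ii) Drop the restriction to $\Lambda\cap\Sigma$ and integrate over the transversal coordinates. The mean of the integral in $J(k)$ is then at most
\[
t^C\int_0^De^{-u^2/2}E_0\bigl[\exp\{-\nu\Psi^{(\ell)}_{T_{D-u}}\}:k\le T_{D-u}<k+1\bigr]\dd u.
\]
Insert at the beginning a piece of duration one whose first coordinate moves by $u$. This gives a Brownian path which reaches level $D$ by time $1+T_{D-u}$. Summing over $k$ gives the second bound, and prolonging the path to time $k+2$ gives the first. Finally, $P_0(T_D\le1)\le CA^{(\ell)}(D,2)\le Cb^{(\ell)}(D)$.
\end{proof}

\section{Critical and supercritical drifts}\label{critical}
In this section we take $\ell=t^{1/(1+\kappa)}$ and $W=V_\omega^{(\ell)}$ in Lemma~\ref{slab}. The variables $J$ of two slabs at distance at least $2\ell$ are then independent. Since $t\int_{|x|>\ell}v\le Ct\ell^{-\kappa}=C\ell$, Lemma~\ref{slab}(ii) gives
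\begin{equation}\label{EJ}
\E[J(k)]\le e^{C\ell}A(D,k+2)\le e^{C\ell}b(D),\qquad k\le t.
\end{equation}
Note also that $R=o(\ell)$ and $\ell=o(R^d)$, because $d\ge2$. The main step is to show that a slow crossing pays a price in addition to $\beta L$.

\begin{proposition}\label{slow}
For each $\gamma\in(\frac1{1+\kappa},\frac d{d+\kappa})$ there is $s_*<\infty$ such that
\[
A(L,t)\le\exp\{-\beta L-(t-s_*L)_+^\gamma\}\quad\text{for all }L\ge2,\ t\ge0.
\]
\end{proposition}
\begin{proof}
Choose $\eta>0$ with $\gamma+\eta<\frac d{d+\kappa}$ and $\gamma-2\eta>\frac1{1+\kappa}$. Put $s(L)=s_*(1-L^{-\eta})$ and $K(L)=1+L^{-\eta}$. We prove the stronger bound
\begin{equation}\label{induction}
A(L,t)\le\exp\{-\beta L-K(L)(t-s(L)L)_+^\gamma\}\quad\text{for all }t\ge0
\end{equation}
by induction on $\lfloor\log_2L\rfloor$. By Lemma~\ref{lyap}(i) we may assume $t>s(L)L$. None of the constants below depends on $s_*$. Choosing $s_*$ large therefore ensures that $t\ge L$ and that $t$ is as large as we need.

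If $L\le8\ell$, then~\eqref{induction} follows from $A(L,t)\le Z_t^0$ and~\eqref{crude}. This covers the first step of the induction. Suppose that $L>8\ell$ and put $D=L/2-\ell\ge2$. We use the sparse cubes of~\eqref{nosparse}.

If no sparse cube meets $\Lambda$, we apply Lemma~\ref{slab}(i) with $\mu=cR^{-\kappa}$ to the slabs $\{0<x_1<D\}$ and $\{L-D<x_1<L\}$.

If a given cube $Q$ is sparse, we remove from $\{0<x_1<L\}$ all points whose first coordinate is within $2\ell$ of the projection of $Q$. At most two slabs remain, of total width at least $L-5\ell$. Their variables $J$ are independent of each other and of $\omega|_Q$. We apply Lemma~\ref{slab}(i) to them with $\mu=0$.

There are at most $t^C$ cubes, and leaving $\Lambda$ contributes at most $e^{-ct^3}$. So~\eqref{EJ} yields, with $\mu=cR^{-\kappa}$,
\begin{equation}\label{recursion}
A(L,t)\le e^{C\ell}\Bigl(e^{-\beta L-cR^d}+\max_{k_1+k_2\le t}e^{-\mu(t-k_1-k_2)}\prod_{i=1}^2A(D,k_i+2)\Bigr).
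\end{equation}

Put $x_0=t-k_1-k_2$, $x_i=(k_i-s(L/2)L/2)_+$ and $y=t-s(L/2)L$. Then $x_0+x_1+x_2\ge y$. Since $L<t/s(L)$ and $L\le t$,
\[
y\ge t\bigl(1-s(L/2)/s(L)\bigr)\ge ct^{1-\eta}.
\]
The choice of $\eta$ now gives $\mu\ge2y^{\gamma-1}$. Also $x^\gamma\ge y^{\gamma-1}(x\wedge y)$ for all $x\ge0$. Hence
\[
\mu x_0+K(L/2)(x_1^\gamma+x_2^\gamma)\ge K(L/2)y^\gamma.
\]
The induction hypothesis and the monotonicity of $s$ and $K$ give $A(D,k_i+2)\le\exp\{-\beta D-K(L/2)x_i^\gamma\}$. As $cR^d\ge2t^\gamma$, we deduce from~\eqref{recursion} that
\[
A(L,t)\le\exp\{C\ell-\beta L-K(L/2)y^\gamma\}.
\]
Finally, $(K(L/2)-K(L))y^\gamma\ge ct^{\gamma-2\eta}\ge C\ell$ and $y\ge t-s(L)L$. This proves~\eqref{induction}.
\end{proof}

\begin{lemma}\label{critZ}
For each $\gamma'\in(\frac1{1+\kappa},\frac d{d+\kappa})$ we have $Z_t^{\beta e}\ge\exp\{-Ct^{\gamma'}\}$.
\end{lemma}
\begin{proof}
We first show that, for large $L$,
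\begin{equation}\label{blower}
b(L)\ge\exp\{-\beta L-CL^{\gamma'}\}.
\end{equation}
Lemma~\ref{lyap}(ii) gives $b(L,1/L)\ge L^{-C}b(L)$. Let $t=C'L\log L$ with $C'$ large. The paths with $T_L>t-1$ then contribute at most half of $b(L,1/L)$. Prolonging the other paths to the next integer time, we get
\[
b(L)\le L^C\sum_{s\in\N,\ s\le t}A(L,s).
\]
Apply Lemma~\ref{slab}(i) with $\mu=0$ to the two outer slabs of width $L/2-\ell$. By~\eqref{EJ} and~\eqref{super},
\[
b(L)\le e^{C\ell}b(L/2-\ell)^2+e^{-ct^3}\le e^{CL^{\gamma'}}b(L/2)^2.
\]
Thus $f(L)=-L^{-1}\log b(L)$ satisfies $f(2L)\ge f(L)-CL^{\gamma'-1}$. Since $f(2^nL)\to\beta$, summation gives~\eqref{blower}.

Now let $t$ be any large time. Take $\gamma>\gamma'$ in Proposition~\ref{slow} and put $L=t/(2s_*)$. The paths with $T_L>t-1$ contribute to $b(L)$ at most
\[
C\sum_{s\in\N,\ s>t-1}A(L,s)\le e^{-\beta L-ct^\gamma}.
\]
Moreover $P_0(T_L\le c_1t)\le e^{-\beta L-t}$ for a small constant $c_1$. By~\eqref{blower}, there is an integer $s\in[c_1t,t]$ such that $\{s-1<T_L\le s\}$ contributes at least $e^{-\beta L-Ct^{\gamma'}}$. Prolonging these paths to time $s$ shows that $Z_s^{\beta e}\ge e^{-Ct^{\gamma'}}$.

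By~\eqref{sub}, $Z_t^h\ge Z_s^hZ_{t-s}^h$ for every $h$. Since $t-s\le(1-c_1)t$, we can iterate until the remaining time is bounded. The errors are dominated by a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ballistic}]
(i) Choose $\gamma'<\gamma''$ in $(\frac1{1+\kappa},\frac d{d+\kappa})$ with $\gamma''>\gamma$. Apply Proposition~\ref{slow} with the exponent $\gamma''$ and put $u_*=1/(2s_*)$. Then
\[
E_0[e^{\beta X^1_t-\nu\Psi_t}:X_t^1\le u_*t]\le e^{2\beta}Z_t^0+\sum_{L\in\N,\ 2\le L\le u_*t}e^{\beta(L+1)}A(L,t)\le e^{-ct^{\gamma''}}.
\]
With Lemma~\ref{critZ} this proves the bound for $\theta=\beta$. The probability $Q_t^{\theta e}(X^1_t\le u_*t)$ is nonincreasing in $\theta$, because its derivative is the covariance of $X_t^1$ and a nonincreasing function of $X_t^1$.

(ii) By supermultiplicativity, $F(h)=\lim t^{-1}\log Z_t^h$ exists and $Z_t^h\le e^{tF(h)}$. The function $F$ is convex, and the convergence is locally uniform. Let $h=\theta e$ with $\theta>\beta$. Part (i) and Lemma~\ref{critZ} give $F(h)\ge(\theta-\beta)u_*>0$. Hence $Z_n^{h'}\ge e^{cn}$ for all large $n$ and all $h'$ in a neighborhood of $h$. The next estimates are uniform in this neighborhood.

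Let $0\le u<u+n\le t$. On the event $|X_{u+n}-X_u|\le\e n$, replace the piece $X|_{[u,u+n]}$ by a bridge of duration $\e n$ with the same endpoints. Since $p_n(x)\le e^{\e n}p_{\e n}(x)$ for $|x|\le\e n$, we get
\[
Q_t^{h'}(|X_{u+n}-X_u|\le\e n)\le e^{C\e n}\frac{Z^{h'}_{t-(1-\e)n}}{Z_t^{h'}}\le\frac{e^{C\e n}}{Z^{h'}_{(1-\e)n}}.
\]
We fix $\e$ so small that this decays exponentially in $n$.

Next, $Z_s^{h'}Z_t^{h'}/Z_{s+t}^{h'}$ is the $Q_{s+t}^{h'}$-mean of $e^{-\nu Y}$, where
\[
Y=\int(1-e^{-U_s})(1-e^{-(U_{s+t}-U_s)})\dd y\le C\int_0^s\!\!\int_s^{s+t}(1+|X_u-X_{u'}|)^{-d-\kappa}\dd u'\dd u.
\]
By the previous estimate, the mean of $Y$ is at most $C\int_0^\infty n(1+n)^{-d-\kappa}\dd n$, which is finite. Jensen's inequality gives $Z^{h'}_{s+t}\le CZ^{h'}_sZ^{h'}_t$. Hence there is $c_2>0$ such that
\begin{equation}\label{gibbs}
c_2\le Z_t^{h'}e^{-tF(h')}\le1.
\end{equation}

Suppose that the one-sided derivatives of $F$ at $h$ in some direction $e'$ are $u_-<u_+$. Let $m_t$ be the law of $X_t\cdot e'/t$ under $Q_t^h$, multiplied by $Z_t^he^{-tF(h)}$. Use~\eqref{gibbs} with $h'=h+\xi e'/t$. It shows that $(m_t)$ is tight and that every limit point $m$ satisfies
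\[
c_2\le\int e^{\xi(u-u_\pm)}m({\rm d}u)\le1\qquad\text{for }\pm\xi>0.
\]
Letting $\xi\to\pm\infty$, we find $m(\{u_\pm\})\ge c_2$. So $\liminf m_t(O)\ge c_2$ for every neighborhood $O$ of $u_-$ or of $u_+$.

Now fix $q\in(0,1)$ and concatenate paths of durations $qt$ and $(1-q)t$. By~\eqref{sub}, $\liminf m_t(O)\ge c_2^2$ for every neighborhood $O$ of $qu_-+(1-q)u_+$. This holds for all $q$, which contradicts $m_t(\R)\le1$.

Thus the convex function $F$ is differentiable at $h$. The exponential Chebyshev inequality gives $X_t/t\to\nabla F(h)$, and (i) gives $\nabla F(h)\cdot e\ge u_*$.
\end{proof}

\section{Upper bound on the partition function}\label{upper}
Let $p_\omega(t,x,y)$ be the Feynman--Kac kernel of $V_\omega$, and let $E^t_{x,x}$ denote expectation for the Brownian loop of duration $t$ rooted at $x$. We compare $Z_t^h$ with
\[
\cZ_t=\E[p_\omega(t,0,0)]=p_t(0)E^t_{0,0}[e^{-\nu\Psi_t}].
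\]
Since $\Gamma(0)=0$, Theorem~\ref{free} follows if we prove
\begin{equation}\label{goal}
\lim_{t\to\infty}R^{-1}\log(Z_t^{\theta e}/\cZ_t)=\Gamma(\theta e)\qquad\text{for }0\le\theta<\beta.
\end{equation}
Put $v^*(u)=\sup_{|x|\ge u}v(x)$. For $u>0$ we have
\begin{equation}\label{envelope}
tv^*(uR)\le Cu^{-d-\kappa},\qquad\lim_{t\to\infty}e^{-tv^*(uR)}=\varrho(r_0+u).
\end{equation}

We need a rough lower bound on $\cZ_t$. Restrict the loops to $B=B(0,\rho)$ and use~\eqref{trace} with zero potential. This gives
\[
|B|\cZ_t\ge\exp\Bigl\{-\frac{t\lambda_d}{\rho^2}-\nu\int\bigl(1-e^{-tv^*({\rm dist}(y,B))}\bigr)\dd y\Bigr\}.
\]
In case (H), take $\rho=\e R$ and let $\e\downarrow0$ after $t\to\infty$. In case (L), take $\rho=r_0R$. The integral is then at most $|B|+CR^{d-1}t^{1/\alpha}$, and $t^{1/\alpha}=R^{(d+2)/\alpha}$. Thus, for some $\zeta\in(0,1/16)$,
\begin{equation}\label{Zlower}
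\log\cZ_t\ge\begin{cases}-(\chi+o(1))R^d&\text{in case (H)},\\-\chi R^d-R^{d-2\zeta}&\text{in case (L)}.\end{cases}
\end{equation}
Put $\lambda_*=(\chi+2)R^{-\kappa}$ and $\bar\lambda=\lambda(\Lambda)\wedge\lambda_*$. By~\eqref{Zlower}, $e^{-t\lambda_*}\le\cZ_te^{-R^d}$.

The next proposition says that the principal eigenvalue is essentially that of a single ball.

\begin{proposition}\label{clearing}
For $\delta>0$, let $\cC_\delta$ be the event that $\lambda(\Lambda)\le\lambda_*$ and
\[
\lambda\bigl(B(z,(r_0+\delta)R)\bigr)\le\lambda(\Lambda)+1/t\quad\text{for some }z\in\Z^d\cap2\Lambda.
\]
Then $\E[e^{-t\bar\lambda}:\cC_\delta^c]\le\cZ_t\exp\{-R^{d-1/2}\}$ for large $t$.
\end{proposition}

Its proof occupies the two subsections below. We first deduce the upper bound.

\begin{proof}[Proof of the upper bound in~\eqref{goal}]
Fix $\delta>0$, and fix $\e>0$ with $\theta+4\e<\beta$. Put $D=\delta R$ and define sparse cubes with
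\begin{equation}\label{scales}
r=R^{3/4},\qquad\sigma=R^{-\kappa/8}.
\end{equation}
Let $\Pi_j=\{jD\le x_1<(j+1)D\}$. Define $J_j$ using the slab $\Sigma_j=\{jD+r<x_1<(j+1)D-r\}$ and the potential $W_j=V_{\omega|_{\Pi_j}}$. Put $\Xi_j=1$ if a sparse cube meets $\Sigma_j\cap\Lambda$, and otherwise
\[
\Xi_j=1\wedge\sum_{k\le t}e^{\lambda_*k}J_j(k).
\]
Then $\Xi_j$ is a nonincreasing function of $\omega|_{\Pi_j}$. Let
\[
A_n=E_0[e^{-\nu\Psi_t}:T_{nD}\le t<\tau_\Lambda].
\]
Apply Lemma~\ref{slab}(i) with $\mu=\bar\lambda$ to those slabs for which $\Xi_j<1$. We obtain
\begin{equation}\label{An}
A_n\le t^{C(n+1)}\E\Bigl[e^{-t\bar\lambda}\prod_{j=0}^{n-1}\Xi_j\Bigr],\qquad Z_t^{\theta e}\le\sum_{n\ge0}e^{\theta(n+1)D}A_n+e^{-ct^3}.
\end{equation}

\emph{Step 1: one slab.} We claim that, for large $t$,
\begin{equation}\label{Xi}
\E_{\nu'}[\Xi_j]\le e^{-(\beta(\nu')-\e)D}\quad\text{for all $j$ and all }\nu'\in[0,\nu].
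\end{equation}
The left side is monotone in $\nu'$ and $\beta(\cdot)$ is uniformly continuous on $[0,\nu]$. So it suffices to treat a fixed $\nu'>0$, with $\e/2$ in place of $\e$.

By Lemma~\ref{sparse}, a sparse cube meets $\Sigma_j\cap\Lambda$ with probability at most $t^Ce^{-\nu'r^d/2}$, and $r^d\gg R$. If there is no such cube, the principal eigenvalue for $W_j$ in $\Sigma_j\cap\Lambda$ is at least $cR^{-7\kappa/8}$. By~\eqref{semigroup}, the terms of $\Xi_j$ with $k\ge R^{1+15\kappa/16}$ then add up to at most $\exp\{-cR^{1+\kappa/16}\}$. For the other terms, $\lambda_*k=o(R)$.

For fixed $\ell$ and large $t$ we have $W_j\ge V_\omega^{(\ell)}$ on $\Sigma_j$. Lemma~\ref{slab}(ii) therefore gives $\E_{\nu'}[\Xi_j]\le\exp\{-\beta^{(\ell)}(\nu')D+o(R)\}$, uniformly in $j$. Now~\eqref{Xi} follows from Lemma~\ref{lyap}(iii).

\emph{Step 2: thinning by a loop.} Let $B$ be a ball and put
\[
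\nu_j=\nu\exp\{-tv^*({\rm dist}(\Pi_j,B))\}.
\]
Bound $e^{-t\lambda(B)}$ by the integral over loops in~\eqref{trace}, and apply~\eqref{tilt} to each loop $w$. Since $w$ stays in $B$, the new intensity $\nu e^{-U_w}$ is at least $\nu_j$ on $\Pi_j$. The $\Xi_j$ are independent and nonincreasing, so~\eqref{Xi} gives
\begin{equation}\label{decouple}
\E\Bigl[e^{-t\lambda(B)}\prod_{j=0}^{n-1}\Xi_j\Bigr]\le|B|\cZ_t\prod_{j=0}^{n-1}e^{-(\beta(\nu_j)-\e)D}.
\end{equation}

\emph{Step 3: long crossings.} Put $\rho=R^{d-2/3}$, so that $\rho\gg R$ and $t\rho^{-2}\le\rho$. By~\eqref{IMS},
\[
e^{-t\bar\lambda}\le\cZ_t+e^{C\rho}\sum_{z\in\Z^d\cap2\Lambda}e^{-t\lambda(B(z,\rho))}.
\]
By~\eqref{envelope}, $\beta(\nu_j)\ge\beta-\e$ whenever ${\rm dist}(\Pi_j,B(z,\rho))\ge\rho$. The other slabs have total width at most $C\rho$. Using~\eqref{An}--\eqref{decouple} and $t^C\le e^{\e D}$, we get
\[
A_n\le\cZ_t\exp\{C\rho-(\beta-3\e)nD\}.
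\]
Hence the terms in~\eqref{An} with $nD\ge C_\e\rho$ add up to at most $\cZ_t$.

\emph{Step 4: short crossings.} Suppose that $nD<C_\e\rho$. Since $\rho\ll R^{d-1/2}$ and $\Xi_j\le1$, Proposition~\ref{clearing} shows that $\cC_\delta^c$ contributes at most $\cZ_t$ to the bound on $e^{\theta(n+1)D}A_n$. On $\cC_\delta$ we use~\eqref{decouple} with $B=B(z,(r_0+\delta)R)$. Altogether,
\[
\log\frac{Z_t^{\theta e}}{\cZ_t}\le C\delta R+\max_z\,D\sum_{j\in\Z}\bigl(\theta+2\e-\beta(\nu_j)\bigr)_+.
\]
The $k$-th slab on either side of the one containing $z$ is at distance at least $((k-2)\delta-r_0)R$ from $B$. By~\eqref{envelope}, only boundedly many terms of the sum are nonzero, and
\[
\limsup_{t\to\infty}\frac1R\log\frac{Z_t^{\theta e}}{\cZ_t}\le C\delta+2\int_0^\infty\bigl(\theta+2\e-\beta(\nu\varrho(u))\bigr)_+\dd u.
\]
It remains to let $\delta$ and $\e$ tend to zero.
\end{proof}

In both cases, Proposition~\ref{clearing} is reduced to a spectral gap by the next lemma. Let $\phi\ge0$ be the $L^2$-normalized principal eigenfunction in $\Lambda$.

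\begin{lemma}\label{agmon}
Fix $\delta,\eta>0$. For large $t$, if $\lambda(\Lambda\setminus\bar B(z,\rho))\ge\lambda(\Lambda)+R^{-2+\eta}$, then
\[
\int_{B(z,\rho+\delta R)^c}\phi^2\le\frac1t\qquad\text{and}\qquad\lambda(B(z,\rho+2\delta R))\le\lambda(\Lambda)+\frac1t.
\]
\end{lemma}
\begin{proof}
Put $m(u)=\int_{B(z,u)^c}\phi^2$ and fix an integer $N>(d+\kappa)/\eta$. For $u\ge\rho$, apply~\eqref{ground} to the radial function which increases linearly from $0$ at radius $u$ to $1$ at radius $u+\delta R/N$. This gives
\[
R^{-2+\eta}m(u+\delta R/N)\le N^2(\delta R)^{-2}m(u).
\]
Iterating $N$ times proves the first claim. For the second, apply~\eqref{ground} to the radial function which decreases linearly from $1$ at radius $\rho+\delta R$ to $0$ at radius $\rho+2\delta R$.
\end{proof}

\subsection{Proof of Proposition~\ref{clearing} in the heavy tailed case}
Call $z$ an \emph{$\e$-center} of a path of duration $t$ if the path spends a time at most $\e t$ outside $\bar B(z,\e R)$. For large $t$, (H) implies that every $\e$-center satisfies
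\begin{equation}\label{profile}
U_w(z+Ry)\ge\psi_\e(y):=(1-\e)^2(|y|+\e)^{-\alpha}1_{\{|y|>2\e\}}.
\end{equation}

\begin{lemma}\label{center}
For each $\e\in(0,1)$ there is $\eta\in(0,\e)$ with the following property. If $t$ is large and $w$ is a path of duration $t$ with $\nu\Psi(w)\le(\chi+\eta)R^d$, then $w_s$ is an $\e$-center for all $s$ outside a set of measure at most $\e t$.
\end{lemma}
\begin{proof}
Let $m$ be the normalized occupation measure of $w/R$. Put $v_t(y)=tv(Ry)$ and $g_t=1-e^{-v_t/2}$. Write $U_w(Ry)$ as the $m\otimes m$-mean of $\frac12(v_t(x-y)+v_t(x'-y))$. We apply Jensen's inequality and the identity
\[
1-e^{-(u+u')/2}=\tfrac12(1-e^{-u})+\tfrac12(1-e^{-u'})+\tfrac12(e^{-u/2}-e^{-u'/2})^2.
\]
This gives
\[
\frac{\Psi(w)}{R^d}\ge\int(1-e^{-v_t})+\frac12\iint\|g_t(x-\cdot)-g_t(x'-\cdot)\|_2^2\,m({\rm d}x)m({\rm d}x').
\]
By dominated convergence, the first term tends to $\chi/\nu$, and $g_t$ tends in $L^2$ to $g=1-e^{-|\cdot|^{-\alpha}/2}$. The function $x\mapsto\|g-g(\cdot-x)\|_2$ is continuous, vanishes only at $0$, and has a positive limit at infinity. Hence $m\otimes m(|x-x'|>\e)\le\e^2$ if $\eta$ is small and $t$ is large. Markov's inequality completes the proof.
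\end{proof}

We bound $e^{-t\lambda(\Lambda)}$ by~\eqref{trace} and apply~\eqref{tilt}. The parameter $\e$ is chosen below, and $\eta$ comes from Lemma~\ref{center}. By~\eqref{Zlower}, the loops with $\nu\Psi>(\chi+\eta)R^d$ contribute at most $\cZ_te^{-\eta R^d/2}$.

Any other loop $w$ has an $\e$-center $z\in\Lambda$, and
\[
\int\bigl(e^{-\psi_\e(y)}-e^{-U_w(z+Ry)}\bigr)\dd y\le\frac{\chi+\eta}\nu-\int(1-e^{-\psi_\e})=:\e'.
\]
The integrand on the left is nonnegative by~\eqref{profile}. Also $e^{-\psi_\e(y)}\ge\varrho(|y|)$, and $\e'\to0$ as $\e\to0$.

Use cubes of side $r=\xi R$ with $\xi<\delta/(8\sqrt d)$. If $\e$ is small in terms of $\delta$ and $\xi$, then every cube $Q$ which meets $\Lambda\setminus B(z,\delta R/4)$ satisfies
\[
\int_Qe^{-U_w}\ge\varrho(\delta/8)|Q|-\e'R^d\ge\tfrac12\varrho(\delta/8)|Q|.
\]
Under the intensity $\nu e^{-U_w}$ the cells are occupied independently. Each is occupied with probability at least $c$ times the integral of $e^{-U_w}$ over it. So the mean proportion of occupied cells of $Q$ is at least $2\sigma$, where $\sigma>0$ depends on $\delta$ but not on $\xi$. By Hoeffding's inequality, none of these cubes is sparse, except with probability at most $t^C\exp\{-2\sigma^2(r/a)^d\}$.

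If none is sparse, Lemma~\ref{sparse} gives
\[
\lambda(\Lambda\setminus\bar B(z,\delta R/4))\ge c\sigma(\xi R)^{-\kappa}.
\]
We choose $\xi$ so small that this exceeds $2\lambda_*$, and then choose $\e$. Since $\kappa<2$, Lemma~\ref{agmon} applies whenever $\lambda(\Lambda)\le\lambda_*$. Using it with $\delta/4$ and rounding $z$, we see that $\cC_\delta$ then occurs. Consequently
\[
\E[e^{-t\bar\lambda}:\cC_\delta^c]\le e^{-t\lambda_*}+\cZ_te^{-\eta R^d/2}+t^C\cZ_te^{-c_\delta R^d},
\]
which proves the proposition in case (H).\qed

\subsection{Proof of Proposition~\ref{clearing} in the light tailed case}
We use the sparse cubes of~\eqref{scales}, where now $\sigma=R^{-1/4}$. Let $\cU$ be the union of those which meet $\Lambda$. By Lemma~\ref{sparse} and independence,
\[
\E\bigl[e^{(\nu-R^{-1/10})|\cU|}\bigr]\le\bigl(1+e^{-R^{-1/10}r^d/2}\bigr)^{t^C}\le2.
\]
Define the event
\[
\cD=\{t\lambda(\Lambda)+(\nu-R^{-1/10})|\cU|\le\chi R^d+R^{d-\zeta}\}.
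\]
The last bound and~\eqref{Zlower} give
\begin{equation}\label{Dc}
\E[e^{-t\bar\lambda}:\cD^c]\le e^{-t\lambda_*}+2e^{-\chi R^d-R^{d-\zeta}}\le\cZ_t\exp\{-R^{d-1/2}\}.
\end{equation}
It therefore suffices to show that $\cD\subset\cC_\delta$. On $\cD$ we have $\lambda(\Lambda)\le\lambda_*$ and $|\cU|\le CR^d$. Lemma~\ref{sparse} also gives
\begin{equation}\label{outside}
\int_{\cU^c}f^2\le CR^{7/4}\cE(f),\qquad f\in H_0^1(\Lambda).
\end{equation}
In particular $\int_{\cU^c}\phi^2\le CR^{-1/4}$. Let $m=R^{-d/2-1/16}$ and consider the open set $\Omega=\{\phi>m\}$. Then
\[
|\Omega\setminus\cU|\le CR^{d-1/8},\qquad\|\phi\wedge m\|_2^2\le m^2|\cU|+CR^{-1/4}\le CR^{-1/8}.
\]
Write $\lambda_0$ for the principal eigenvalue with zero potential. The test function $(\phi-m)_+$ shows that $\lambda_0(\Omega)\le(1+CR^{-1/16})\lambda(\Lambda)$. Hence
\[
t\lambda_0(\Omega)+\nu|\Omega\cup\cU|\le\chi R^d+CR^{d-\zeta}.
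\]
Define $\rho$ by $|\Omega|=\omega_d(\rho R)^d$. The quantitative Faber--Krahn inequality~\eqref{FK} turns this into
\[
(\lambda_d\rho^{-2}+\nu\omega_d\rho^d-\chi)+c\rho^{-2}\mathcal A(\Omega)^2+\nu R^{-d}|\cU\setminus\Omega|\le CR^{-\zeta}.
\]
All three terms are nonnegative. The first vanishes only at $\rho=r_0$, and it is strictly convex with positive second derivative. So $|\rho-r_0|$ and $\mathcal A(\Omega)$ are $O(R^{-\zeta/2})$. It follows that, for some $z\in\Z^d\cap2\Lambda$,
\begin{equation}\label{ball}
|\cU\,\triangle\,B(z,r_0R)|\le CR^{d-\zeta/2}.
\end{equation}

Let $f\in H_0^1(\Lambda\setminus\bar B(z,r_0R))$ with $\|f\|_2=1$. On $\cU^c$ we use~\eqref{outside}. On $\cU\setminus B(z,r_0R)$ we use H\"older's inequality and the Gagliardo--Nirenberg inequality $\int|f|^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_2^{4/d}$. This gives
\[
1\le CR^{7/4}\cE(f)+C\bigl(R^{2-\zeta/d}\cE(f)\bigr)^{d/(d+2)}.
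\]
Hence $\lambda(\Lambda\setminus\bar B(z,r_0R))\ge cR^{-2+\zeta/d}$. Lemma~\ref{agmon} applies with $\eta=\zeta/(2d)$, and $\cC_\delta$ occurs.\qed

\section{Lower bound on the partition function}\label{lower}
We attach two short ends to a long loop. Let $\hat Q_t$ be the probability measure on loops rooted at $0$ with weight proportional to $e^{-\nu\Psi_t}$. For a loop $w$ and $s\ge1$, put
\[
\cG_s^\pm(w)=E_0\Bigl[\exp\Bigl\{\pm\theta X_s^1-\nu\int e^{-U_w}(1-e^{-U_s})\dd y\Bigr\}\Bigr].
\]
We claim that, for $t'=t-2s\ge1$,
\begin{equation}\label{glue}
Z_t^{\theta e}\ge c\,\cZ_t\,\hat Q_{t'}[\cG_s^+\cG_s^-].
\end{equation}
To see this, concatenate a reversed Brownian path $X'$, the loop $w$, and a Brownian path $X''$. Here $X'$ and $X''$ start at $0$ and have duration $s$. The total displacement is $X''_s-X'_s$, and
\[
\Psi(X'\cup w\cup X'')\le\Psi(w)+\int e^{-U_w}(1-e^{-U_{X'}})+\int e^{-U_w}(1-e^{-U_{X''}}).
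\]
Replace the last unit of time of $w$ and the first unit of $X''$ by a single bridge of duration two. Since $p_1(x)p_1(y)\le Cp_2(x-y)$, the resulting measure on paths modulo translation is at most $C$ times Wiener measure. This gives~\eqref{glue} with $\cZ_{t'}$ in place of $\cZ_t$. Finally $\cZ_{t'}\ge\cZ_t$, because $p_\omega(t,0,0)$ is nonincreasing in $t$.

Below, $s$ is deterministic and of order $R$, so that $R(t')/R(t)\to1$. When $\theta=0$ it is enough to take $s=1$ in~\eqref{glue}. We therefore assume $\theta>0$.

\begin{proof}[Proof of the lower bound in~\eqref{goal} in case {\upshape(H)}]
Fix a small $\e>0$. By~\eqref{Zlower}, the hypothesis of Lemma~\ref{center} holds with $\hat Q_{t'}$-probability tending to one. The measure $\hat Q_{t'}$ is invariant under the change of root $w\mapsto w_{u+\cdot}-w_u$, with time taken modulo $t'$. So the origin is an $\e$-center with probability at least $1/2$. As in~\eqref{profile}, we then have $U_w(Ry)\ge\psi_\e(y)$. By symmetry, both $\cG_s^\pm(w)$ are then at least
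\[
\cG_s=E_0\Bigl[\exp\Bigl\{\theta X_s^1-\nu\int e^{-\psi_\e(y/R)}(1-e^{-U_s(y)})\dd y\Bigr\}\Bigr].
\]

Choose first $L$ and then $M$ so large that
\begin{equation}\label{block}
E_0[e^{-\nu'\Psi_{T_L}}:H]\ge e^{-(\beta(\nu')+\e)L}\qquad\text{for all }\nu'\in[0,\nu].
\end{equation}
Here $H$ is the event that $X|_{[0,T_L]}$ has duration and diameter at most $M$. As in~\eqref{Xi}, only finitely many $\nu'$ need to be checked.

Put $n=\lfloor r_hR/L\rfloor$ and cut the path into blocks at the times $T_{kL}$, $0\le k\le n$. Let
\[
\nu_k=\nu\sup\{e^{-\psi_\e(y)}:|y-kLe/R|\le2\e\}.
\]
Suppose that the $k$-th block $w_k$ satisfies $H$ and starts within $\e R$ of $kLe$. Then
\[
\nu\int e^{-\psi_\e(y/R)}(1-e^{-U_{w_k}(y)})\dd y\le\nu_k\Psi(w_k)+\nu M\int_{|x|>\e R-M}v,
\]
and the last term tends to zero.

Weight the $k$-th block by $e^{-\nu_k\Psi}1_H$ and normalize. The transversal increments of the blocks are then independent and bounded. They are centered because $v$ is radial. By Kolmogorov's inequality, all the blocks start within $\e R$ of the axis with probability tending to one. So~\eqref{block} gives
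\[
E_0\Bigl[\exp\Bigl\{-\nu\int e^{-\psi_\e(y/R)}(1-e^{-U_{T_{nL}}})\dd y\Bigr\}:T_{nL}\le nM\Bigr]\ge e^{-L\sum_{k<n}(\beta(\nu_k)+\e)-o(R)}.
\]
Prolong the path to the next integer time and choose the best value $s\le nM+1$ of that time. We obtain
\[
\log\cG_s\ge L\sum_{k<n}(\theta-\beta(\nu_k)-\e)-o(R).
\]
If $kL/R>4\e$, then $\nu_k=\nu\exp\{-(1-\e)^2(kL/R+3\e)^{-\alpha}\}$. Divide by $R$, let $t\to\infty$, and then let $\e\downarrow0$. The right side tends to
\[
\int_0^{r_h}(\theta-\beta(\nu\varrho(u)))\dd u=\Gamma(h)/2.
\]
The claim follows from~\eqref{glue}.
\end{proof}

\begin{proof}[Proof of the lower bound in~\eqref{goal} in case {\upshape(L)}]
Fix $\delta>0$. We first show that, with $\hat Q_t$-probability at least $t^{-C}$, there is $z$ such that
\begin{equation}\label{goodloop}
|z|\le(r_0+\delta)R,\qquad\int_{B(z,r_0R)}e^{-U_w}\le R^{d-\zeta/4}.
\end{equation}
By~\eqref{semigroup}, $\cZ_t\le Z^0_{t-1}\le t^C\E[e^{-t\bar\lambda}]+e^{-ct^3}$. With~\eqref{Dc}, this gives
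\[
\E[e^{-t\lambda(\Lambda)}:\cD]\ge t^{-C}\cZ_t.
\]

Let $F_x$ be the following event: for some $z\in x+\Z^d$ with $|z-x|\le(r_0+\delta)R$, the points of $\omega$ in $B(z,r_0R)$ can be covered by $R^{d-\zeta/3}$ unit balls. On $\cD$, the ball in~\eqref{ball} meets at most $CR^{d-\zeta/2}$ occupied cells. So $F_x$ holds for every $x$ within $(r_0+\delta/2)R$ of its center. By Lemma~\ref{agmon}, these $x$ carry at least half of the mass of $\phi^2$. Since $p_\omega(t,x,x)\ge e^{-t\lambda(\Lambda)}\phi(x)^2$, stationarity and~\eqref{tilt} yield
\[
t^{-C}\cZ_t\le\int_\Lambda\E[p_\omega(t,x,x):F_x]\dd x=|\Lambda|\,\cZ_t\,\hat Q_t\bigl[\P_{\nu e^{-U_w}}(F_0)\bigr].
\]
Suppose that no $z$ satisfies~\eqref{goodloop}. Then each ball in the definition of $F_0$ contains on average at least $cR^{d-\zeta/4}$ occupied cells. Chernoff's bound gives $\P_{\nu e^{-U_w}}(F_0)\le t^C\exp\{-cR^{d-\zeta/4}\}$. Such loops are negligible in the last display, and the claim follows.

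Fix a small $\e>0$, and put $\delta=\e^3$ and $s=R/\e$. Let $w$ be a loop of duration $t'$ which satisfies~\eqref{goodloop} at time $t'$. Then $|z|\le(r_0+\e^3)R$ and $\int_{B(z,r_0R)}e^{-U_w}=o(R^d)$. Let $\xi$ be independent of $X$ and uniform on $B(z\pm(r_0-2\e)Re,\e R)$. Put $Y_u=X_u+u\xi/s$. The Cameron--Martin formula and Jensen's inequality give
\[
\log\cG_s^\pm(w)\ge E\Bigl[\pm\theta\xi_1-\frac{|\xi|^2}{2s}\Bigr]-\nu\int_0^sE\bigl[(v*e^{-U_w})(Y_u)\bigr]\dd u.
\]
The first term is at least $\pm\theta z_1+\theta r_0R-C\e R$. The times $u\le2\e^2s$ contribute at most $C\e R$ to the integral.

For $u>2\e^2s$, the point $u\xi/s$ lies in $\bar B(z,(r_0-\e^3)R)$, while $X_u$ has order $\sqrt s=o(R)$. So the part of the convolution coming from outside $B(z,r_0R)$ has mean $o(1)$. The density of $Y_u$ is at most $C_\e R^{-d}$, so the part coming from inside also has mean $o(1)$. These estimates are uniform in $w$ and $u$. Hence
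\[
\log(\cG_s^+\cG_s^-)\ge2\theta r_0R-C\e R-o(R).
\]
The claim follows from~\eqref{glue}. This completes the proof of Theorem~\ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
We first check that the set $\mathcal K$ of subcritical drifts is open. For $h\in\mathcal K$, Theorem~\ref{free} and~\eqref{crude} give $Z_t^h\le e^{-cR^d}$. For $h=\theta e\notin\mathcal K$, Theorem~\ref{ballistic}(i) and Lemma~\ref{critZ} give $Z_t^h\ge\frac12Z_t^{\beta e}\ge e^{-o(R^d)}$. Thus
\[
\mathcal K=\{h:\limsup_{t\to\infty}R^{-d}\log Z_t^h<0\},
\]
and this set is convex by H\"older's inequality. It meets every line through the origin in an open interval containing the origin. Hence it is open.

By Theorem~\ref{free}, for $h\in\mathcal K$ and all small $h'$,
\[
R^{-1}\log Q_t^h[e^{h'\cdot X_t}]\to\Gamma(h+h')-\Gamma(h).
\]
Since $\beta(\cdot)$ is continuous and strictly increasing, $\Gamma$ is differentiable at $h\ne0$ with gradient $2r_hh/|h|$. The exponential Chebyshev inequality gives the convergence of $X_t/R$.

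In case (H), $\Gamma$ is also differentiable at $0$, and $\nabla\Gamma$ maps $\mathcal K$ onto $\R^d$. Given $x$, choose $h$ with $\nabla\Gamma(h)=x$. Then $Q_t^h(|X_t/R-x|<\e)\to1$. Changing the measure back to $Q_t^0$, we get
\[
R^{-1}\log Q_t^0(|X_t/R-x|<\e)=\Gamma(h)-h\cdot x+O(\e)+o(1),
\]
and $h\cdot x-\Gamma(h)=I(x)$. Exponential tightness follows from the finiteness of $\Gamma$ near $0$. This proves the large deviation principle.
\end{proof}

\section{Appendix}\label{appendix}
The following standard facts were used above. Note that $V_\omega$ is almost surely locally bounded.

\begin{proposition}
\begin{enumerate}
\item[(i)] For a path $w$ and a measurable function $\Xi\ge0$,
\begin{equation}\label{tilt}
\E_\nu\bigl[e^{-\int V_\omega(w_s)\dd s}\,\Xi(\omega)\bigr]=e^{-\nu\Psi(w)}\,\E_{\nu e^{-U_w}}[\Xi].
\end{equation}
The last expectation refers to the Poisson process of intensity $\nu e^{-U_w(y)}\dd y$.
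\item[(ii)] Let $O\subset\Lambda$ be open, $s\ge0$ and $0\le\mu\le\lambda(O)\wedge1$. Then
\begin{equation}\label{semigroup}
\sup_xE_x\bigl[e^{-\int_0^sV_\omega(X_u)\dd u}:\tau_O\ge s\bigr]\le t^Ce^{-\mu s}.
\end{equation}
For every bounded open set $O$,
\begin{equation}\label{trace}
e^{-t\lambda(O)}\le p_t(0)\int_OE^t_{x,x}\bigl[e^{-\int_0^tV_\omega(X_u)\dd u}:\tau_O>t\bigr]\dd x.
\end{equation}
Both bounds hold for any locally bounded nonnegative potential.
\item[(iii)] For a bounded Lipschitz function $g$,
\begin{equation}\label{ground}
\cE(g\phi)=\lambda(\Lambda)\|g\phi\|_2^2+\tfrac12\|\phi\nabla g\|_2^2.
\end{equation}
For $2\sqrt d\le\rho\le t$,
\begin{equation}\label{IMS}
\min_{z\in\Z^d\cap2\Lambda}\lambda(B(z,\rho))\le\lambda(\Lambda)+C\rho^{-2}.
\end{equation}
\item[(iv)] Let $\Omega$ be a nonempty open set of finite measure. Put $\mathcal A(\Omega)=\inf|\Omega\triangle B|/|\Omega|$, where $B$ runs over the balls with $|B|=|\Omega|$. There is $c(d)>0$ such that, for such a ball,
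\begin{equation}\label{FK}
\lambda_0(\Omega)\ge\lambda_0(B)\bigl(1+c(d)\mathcal A(\Omega)^2\bigr).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), compare Laplace functionals as in~\cite[Lemma~7]{Fuk11}. For~\eqref{semigroup}, discard the potential during the first unit of time and use $\|p_1\|_2\le1$ together with the $L^2$ norm of the semigroup. The right side of~\eqref{trace} is the trace of the semigroup.

Identity~\eqref{ground} follows by testing the eigenvalue equation against $g^2\phi$. To get~\eqref{IMS}, integrate it over all translates of a function $g$ supported in $B(0,\rho/2)$ with $\|\nabla g\|_2\le C\rho^{-1}\|g\|_2$. Finally, (iv) is the main theorem of Brasco, De Philippis and Velichkov~\cite{BDV15}.
\end{proof}

\end{document}
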